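\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{question}[equation]{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\proj}{\operatorname{proj}}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\la{\lambda}
\def\om{\omega}
\def\si{\sigma}
\def\<{\langle}
\def\>{\rangle}
\def\defeq{:=}

\begin{document}

\title[Rigidity of large convex subcomplexes]
{Rigidity of large convex subcomplexes in spherical buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
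A convex subcomplex of a spherical building of classical type is
either a subbuilding or has circumradius at most $\frac{\pi}{2}$.
The same holds for top dimensional convex subcomplexes in types
$E_6$, $E_7$ and $E_8$. This answers a question of Kleiner and Leeb
for these subcomplexes.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the size of convex subcomplexes of spherical
buildings. The main result says that in all the infinite families of
buildings, a convex subcomplex which does not fit into a ball of radius
$\frac{\pi}{2}$ must be a building itself.

A closed convex subset of a round sphere is either a great subsphere,
or lies in a hemisphere centered at one of its points. This follows
from the duality of convex cones. A thick building has no such duality:
balls of radius $\frac{\pi}{2}$ are convex but their complements are
not, and retractions onto apartments do not preserve convexity.
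Kleiner and Leeb met large convex subsets of buildings as the Tits
boundaries of invariant convex sets in symmetric spaces. They asked
whether a convex subset of a spherical building whose circumradius
exceeds $\frac{\pi}{2}$ has to be a building
\cite[Question 1.5]{KL06}. For convex subcomplexes, their question is
a quantitative strengthening of the Center Conjecture of Tits, which
only asks for a point fixed by the stabilizer.

We call a convex subcomplex $C$ a {\em subbuilding} if each of its
points has an antipode in $C$. We call $\xi\in C$ a {\em center} of $C$
if
$$
d(\xi,\eta)\leq\frac{\pi}{2}\qquad\mbox{for all }\eta\in C.
$$
Clearly a subbuilding has no center. Buildings need not be thick or
Moufang.

\begin{theorem}
\label{mainclassical}
Let $B$ be a spherical building whose Weyl group is a product of groups
of types $A_n$, $B_n=C_n$, $D_n$ and $I_2(k)$. Then every nonempty
convex subcomplex of $B$ is a subbuilding or has a center.
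\end{theorem}

In particular the theorem covers every irreducible building of rank at
least $9$. The constant $\frac{\pi}{2}$ is optimal, as one sees from a
half-apartment. For top dimensional subcomplexes we can also treat the
exceptional simply laced types.

\begin{theorem}
\label{maintopdim}
Let $B$ be a spherical building whose Weyl group has no factor of type
$F_4$, $H_3$ or $H_4$. Then every convex subcomplex of $B$ which
contains a chamber is a subbuilding or has a center.
\end{theorem}

The types $H_3$ and $H_4$ do not occur for thick buildings. The two
theorems imply the Center Conjecture in their range, in a form where
the symmetries need not extend to the ambient building:

\begin{corollary}
\label{corfixed}
Let $C$ be a convex subcomplex as in Theorem \ref{mainclassical} or
Theorem \ref{maintopdim}. If $C$ is not a subbuilding, then it has a
center which is fixed by every isometry of the metric space $C$.
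\end{corollary}

Unlike the Center Conjecture, they also give a criterion for finitely
many points, with no symmetry, to generate a building. Its hypothesis
is the stability condition for weighted configurations studied in
\cite{KLM}.

\begin{corollary}
\label{corstable}
Let $B$ be as in Theorem \ref{mainclassical}. Suppose that
$\xi_1,\ldots,\xi_k\in B$ and $m_1,\ldots,m_k>0$ satisfy
$$
\sum_i m_i\cos d(\xi_i,\eta)<0\qquad\mbox{for all }\eta\in B.
$$
Then the smallest convex subcomplex containing $\xi_1,\ldots,\xi_k$ is
a subbuilding.
\end{corollary}

Here is a sketch of the proof of Theorem \ref{mainclassical}. All
classical types reduce to type $B_n$, where one may think of the
vertices of $C$ as isotropic subspaces $Z$. The vertices below a given
$Z$ form a modular lattice, so $Z$ has a radical series. Let $m$ be the
greatest length of such a series; the main case is $m\geq2$. Let $b(Z)$
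be the $(m-1)$-st radical of $Z$. The first step is the symmetry
$$
b(Y)\perp Z\quad\Longleftrightarrow\quad b(Z)\perp Y .
$$
Thus $b$ resembles a self-adjoint operator of square zero, although it
need not come from a linear map. The second step compares the
Harder--Narasimhan filtrations which $b$ defines on two vertices at a
time. This produces a single flag $(T_s)_{s>0}$ in $C$, and the center
is the direction of $\int_0^\infty T_s\,s^{-1/2}\,ds$. The proof of
Theorem \ref{maintopdim} is independent. It shows that the distance to
the boundary is concave on the cone over $C$.

These results fall short of a complete answer to the question of
Kleiner and Leeb. We make no claim about convex subsets which are not
subcomplexes, and for subcomplexes we leave the following open.

\begin{question}
Does every convex subcomplex of a building of type $F_4$, $E_6$, $E_7$
or $E_8$ which is not a subbuilding have a center?
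\end{question}

The closest earlier work is that of Ramos-Cuevas \cite{RC14}. He proved
the radius bound for convex subcomplexes in type $A_n$, for top
dimensional ones in type $D_n$, and for top dimensional fixed point
sets of type preserving isometries. What is new here is type $B_n$ in
every dimension, type $D_n$ in positive codimension, and the top
dimensional case in types $E_6$, $E_7$, $E_8$. Balser and Lytchak
obtained the bound for convex subsets containing a sphere of
codimension one \cite{BL06}, and a fixed point theorem for convex
subsets of dimension at most two \cite{BL05}. The Center Conjecture for
subcomplexes of thick buildings is a theorem of M\"uhlherr--Tits
\cite{MT}, Leeb--Ramos-Cuevas \cite{LRC} and Ramos-Cuevas \cite{RC13};
M\"uhlherr and Weiss gave another proof in the top dimensional case
\cite{MW}.

Several of our tools are borrowed. Radicals in modular lattices lead to
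canonical filtrations in \cite{HKKP}, and the slope filtrations of
section \ref{seccenter} are modelled on \cite{HN}. The strategy of
section \ref{sectopdim}, which is to seek a concave function measuring
distance to the boundary, is that of \cite{RC14}; in Riemannian
geometry it goes back to \cite{CG}. Passing from a concave function to
an optimal direction is Kempf's argument \cite{Kempf}.

\tableofcontents

\section{Preliminaries}

\subsection{Spherical buildings}
\label{prelimbuildings}
General references are \cite{KL97,AB}. We use the definition from
\cite{KL97}. A building modelled on a spherical Coxeter complex $(S,W)$
is a $CAT(1)$ space $B$ with an atlas of isometric embeddings $S\to B$,
closed under precomposition with $W$. Their images are the apartments.
One requires that any two points lie in an apartment, and that the
transition maps are restrictions of elements of $W$. Unless stated
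otherwise $W$ fixes no point of $S$, so that $B$ is a simplicial
complex. Any two simplices lie in an apartment.

If $W\subset W'$ are finite reflection groups acting on $S$, then
precomposing the charts with $W'$ turns $B$ into a building modelled on
$(S,W')$. This subdivides $B$ without changing its metric.

We write $\hat B$ for the Euclidean cone over $B$, and $\hat E$ for the
cone over a subset $E\subset B$. The space $\hat B$ is a complete
$CAT(0)$ space with tip $0$, and the cone over each apartment is a
Euclidean vector space. For $x,y\in\hat B$ we may form the inner
product $\<x,y\>$ and the sum $x+y$ in any such vector space containing
both points. The results do not depend on the choice: the inner product
is determined by the distances among $0,x,y$, and the sum is twice the
midpoint of $x$ and $y$.

We will use two standard facts.

\begin{itemize}
\item Given a chamber $\si$ and a panel $\om$, there is a unique
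chamber $\proj_\om\si\supset\om$ nearest to $\si$. It lies in every
convex subcomplex containing $\si$ and $\om$. In an apartment
containing $\si$ and $\om$, it is the chamber at $\om$ on the same side
of the wall of $\om$ as $\si$.

\item If $H$ is a half-apartment, and a chamber $\si\not\subset H$ has
a panel $\om$ in $\partial H$, then $H\cup\si$ lies in an apartment.
Indeed, $\si$ is opposite to the chamber of $H$ containing the panel of
$\partial H$ opposite $\om$, and these two chambers span the required
apartment.
\end{itemize}

\subsection{Convex subcomplexes}
A subset $C\subset B$ is {\em convex} if it contains the geodesic
between any two of its points at distance less than $\pi$.
Equivalently, $\hat C$ is closed under sums. A center of $C$ is the
direction of a nonzero $p\in\hat C$ such that $\<p,y\>\geq0$ for all
$y\in\hat C$.

Subbuildings, as defined in the introduction, are the completely
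reducible subcomplexes of Serre \cite{Serre}. They are spherical
buildings in their induced metrics; see also \cite{BL06,LRC}. We
recognize them by the following special case of
\cite[Lemma 3.1]{BL05}.

\begin{lemma}
\label{lemsphere}
If a convex subcomplex $C$ of dimension $d$ contains a round unit
$d$-sphere, then every point of $C$ has an antipode in that sphere. In
particular $C$ is a subbuilding.
\end{lemma}

\subsection{Modular lattices}
\label{prelimlattices}
Let $M$ be a modular lattice of finite length. The following conditions
are equivalent \cite[Chapters I and IV]{Birkhoff}: $M$ is complemented;
its greatest element is a join of atoms; its least element is a meet of
coatoms. If they hold, then every interval in $M$ is complemented.
Recall also that in any modular lattice the intervals $[X\wedge Y,Y]$
and $[X,X\vee Y]$ are isomorphic.

For $Z\in M$, let $\rad Z$ be the meet of the coatoms of $[0,Z]$, with
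$\rad0=0$. By the above, an interval $[X,Z]$ is complemented if and
only if $\rad Z\leq X$. The {\em Loewy length} of $[X,Z]$ is the least
$k$ for which there is a chain
$$
Z=X_0\geq X_1\geq\ldots\geq X_k=X
$$
with every $[X_{i+1},X_i]$ complemented. It is unchanged when the order
is reversed.

\begin{lemma}
\label{lemloewy}
The map $\rad$ is order preserving. An interval $[X,Z]$ has Loewy
length at most $k$ if and only if $\rad^kZ\leq X$.
\end{lemma}
\begin{proof}
If $Y\leq Z$, then $[Y\wedge\rad Z,Y]$ is isomorphic to a subinterval
of $[\rad Z,Z]$, so it is complemented. Hence $\rad Y\leq\rad Z$.

Given a chain as above, induction now yields $\rad^iZ\leq X_i$.
Conversely, if $\rad^kZ\leq X$, put $X_i\defeq X\vee\rad^iZ$. Then
$[X_{i+1},X_i]$ is isomorphic to a subinterval of
$[\rad^{i+1}Z,\rad^iZ]$, and so it is complemented.
\end{proof}

\section{Convex subcomplexes in buildings of type $B_n$}

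The goal of this section is:

\begin{theorem}
\label{thmbn}
Let $B$ be a building modelled on the group of signed permutations of
the coordinates of $\R^n$. Then every nonempty convex subcomplex
$C\subset B$ is a subbuilding or has a center.
\end{theorem}

\subsection{The vertices of a convex subcomplex}
We represent each vertex of $B$ by the point of $\hat B$ whose
coordinates lie in $\{0,1,-1\}$. In a given chart this point is
$\sum_{i\in I}e_i$, where $e_{-i}\defeq-e_i$, and
$I\subset\{\pm1,\ldots,\pm n\}$ satisfies $I\cap(-I)=\emptyset$. The
empty set represents $0$. Simplices correspond to chains of nonempty
sets. Let $L\subset\hat C$ consist of $0$ and the vertices of $C$.

Let $X,Y\in L$ be represented by $I,J$ in a common apartment. Put
$$
|X|\defeq\#I,\qquad r(X,Y)\defeq\#\big(I\cap(-J)\big)=r(Y,X).
$$
Write $X\leq Y$ if $I\subset J$, and $X\perp Y$ if $r(X,Y)=0$. None of
this depends on the chart. Let $X\wedge Y$ and $X\ominus Y$ be the
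points represented by $I\cap J$ and $I\setminus(-J)$ respectively. If
$X\perp Y$, let $X\vee Y$ be the point represented by $I\cup J$.

These points belong to $L$, and do not depend on the apartment. To see
this, consider the point $X+\frac13Y\in\hat C$. The vertices of the
smallest simplex whose cone contains it are the nonempty sets among
$$
I\cap J\ \subset\ I\setminus(-J)\ \subset\ I\ \subset\
I\cup\big(J\setminus(-I)\big).
$$
This simplex is independent of the apartment, and it lies in $C$
because $C$ is a subcomplex. Its vertices are distinguished by their
cardinalities, which are also independent of the apartment.

We have
\begin{equation}
\label{eqinner}
r(X,Y)=|X|-|X\ominus Y|,\qquad \<X,Y\>=|X\wedge Y|-r(X,Y).
\end{equation}

\begin{lemma}
\label{lemposet}
\begin{enumerate}
\item The relation $\leq$ is a partial order on $L$, and $X\wedge Y$ is
the greatest lower bound of $X$ and $Y$.

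\item $U\leq X\ominus Y$ if and only if $U\leq X$ and $U\perp Y$. The
function $r$ is nondecreasing in each variable.

\item Elements with a common upper bound are orthogonal. Every family
of pairwise orthogonal elements has a least upper bound. If $U$ is
orthogonal to each member of the family, then it is orthogonal to this
bound.

\item If $X\perp Y$, then their least upper bound is $X\vee Y$, and
$$|X\vee Y|+|X\wedge Y|=|X|+|Y|.$$
Every interval in $L$ is a modular lattice of finite length.

\item For $Y,Z\in L$, the maps $X\mapsto Y\ominus X$ and
$X'\mapsto Z\ominus X'$ are mutually inverse order reversing bijections
between $[Z\ominus Y,Z]$ and $[Y\ominus Z,Y]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Three elements of $L$, two of which are comparable, lie in a common
apartment, where the order and the operations are those of sets. This
proves (1) and (2). It also shows that elements $X,Y$ with a common
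upper bound $U$ are orthogonal and satisfy $X\vee Y\leq U$.

If $X\perp Y$ and $U$ is orthogonal to both, then $(X\vee Y)\ominus U$
is an upper bound of $X$ and $Y$ by (2), and so $U\perp X\vee Y$.
Induction gives (3) for finite families. The general case follows since
$|\cdot|$ is strictly increasing and bounded by $n$.

The identity in (4) is clear, and a lattice with a strictly increasing
function satisfying it is modular.

The maps in (5) reverse the order and have the stated ranges, by (2).
Let $X\in[Z\ominus Y,Z]$, and represent $X,Z,Y$ by sets $K,I,J$ in one
apartment. Then $Z\ominus(Y\ominus X)$ is represented by
$$
I\setminus\big((-J)\setminus K\big)=\big(I\setminus(-J)\big)\cup K=K.
$$
The other composition is the identity by symmetry.
\end{proof}

From now on we use parts (1)--(4) without comment. By section
\ref{prelimlattices} there is an order preserving map $\rad:L\to L$.
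Let $m\geq1$ be the largest Loewy length of an interval $[0,Z]$ with
$Z\in L$.

A nonzero element of $L$ which is orthogonal to all of $L$ gives a
center of $C$, by (\ref{eqinner}). So in proving Theorem \ref{thmbn} we
may assume:
\begin{equation}
\label{eqnondeg}
\mbox{No nonzero element of $L$ is orthogonal to all of $L$.}
\end{equation}

\subsection{The case $m=1$}
Here every interval is complemented, and every element of $L$ is a join
of atoms. We show that $C$ is a subbuilding. Note that two vertices
$Y,Z$ are antipodal if and only if $Y\ominus Z=0=Z\ominus Y$.

\begin{lemma}
\label{lemantipode}
Every vertex $Z$ of $C$ has an antipode in $C$.
\end{lemma}
\begin{proof}
Among the $Y\in L$ with $Y\ominus Z=0$, choose one with $|Y|$ maximal.
Suppose that $Z\ominus Y\neq0$, and pick an atom $P\leq Z\ominus Y$. By
(\ref{eqnondeg}) there is an atom $Q$ which is not orthogonal to $P$.
Then $P\ominus Q=0=Q\ominus P$, so $|P|=|Q|=r(P,Q)$.

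Put $U\defeq Y\vee P$. As $Y\wedge P\leq Y\ominus Z=0$, we have
$|U|=|Y|+|P|$. Since $P\leq U\ominus Z$ and $r(U,Z)\geq r(Y,Z)=|Y|$, it
follows that $U\ominus Z=P$. Therefore $Y'\defeq U\ominus Q$ satisfies
$$
|Y'|\geq|U|-|Q|=|Y|,\qquad Y'\ominus Z\leq P\ominus Q=0 .
$$
Now put $Y''\defeq Y'\vee Q$. Since $Y'\perp P$, we have
$Y'\wedge Q=0$ and $|Y''|=|Y'|+|Q|$. As $r(Y'',P)\geq|Q|$, we get
$Y''\ominus P=Y'$. Hence $Y''\ominus Z\leq Y'\ominus Z=0$. This
contradicts the choice of $Y$.
\end{proof}

Let $d\defeq\dim C$, and let $0=Z_0<Z_1<\ldots<Z_{d+1}=Z$ be a chain of
maximal length in $L$. Choose atoms $P_i\leq Z_i$ with
$P_i\not\leq Z_{i-1}$. Then $Z_i=Z_{i-1}\vee P_i$ and
$|Z_i|=|Z_{i-1}|+|P_i|$. Put
$$
X_i\defeq P_{i+1}\vee\ldots\vee P_{d+1},\qquad X_{d+1}\defeq 0.
$$
We have $X_i\vee Z_i=Z$ and $|X_i|\leq|Z|-|Z_i|$. So equality holds,
and $X_i\wedge Z_i=0$.

Let $Y\in L$ be an antipode of $Z$. The elements
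$Y_i\defeq Y\ominus X_i$ form a chain, and $|Y_i|=|Z|-|X_i|=|Z_i|$.
Lemma \ref{lemposet}(5) gives $Z\ominus Y_i=X_i$, so
$Z_i\ominus Y_i\leq Z_i\wedge X_i=0$. Thus $Y_i$ is antipodal to $Z_i$.
In an apartment containing both chains, the convex cone $\hat C$
contains $\pm Z_1,\ldots,\pm Z_{d+1}$, and hence their linear span. By
Lemma \ref{lemsphere}, $C$ is a subbuilding.

\subsection{The last term of the radical series}
For the rest of the section we assume that $m\geq2$. Define
$$
b:L\to L,\qquad b(Z)\defeq\rad^{m-1}Z .
$$
This map is order preserving, satisfies $b(Z)\leq Z$, and is not
identically zero. Since $2(m-1)\geq m$, we have $b(b(Z))=0$.

\begin{remark}
Suppose $L$ consists of the isotropic subspaces invariant under a
nilpotent skew-adjoint operator $N$. Then $\rad Z=NZ$ and
$b(Z)=N^{m-1}Z$, and the next lemma is obvious. Its point is that no
operator is needed.
\end{remark}

\begin{lemma}
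\label{lemsymmetry}
For $Y,Z\in L$, we have $b(Z)\perp Y$ if and only if $b(Y)\perp Z$.
\end{lemma}
\begin{proof}
The first condition says that $\rad^{m-1}Z\leq Z\ominus Y$. By Lemma
\ref{lemloewy}, it holds exactly when $[Z\ominus Y,Z]$ has Loewy length
at most $m-1$. Likewise the second holds exactly when $[Y\ominus Z,Y]$
has Loewy length at most $m-1$. These two intervals are anti-isomorphic
by Lemma \ref{lemposet}(5).
\end{proof}

Since $b(b(Y))=0$ is orthogonal to $Z$, the lemma gives
$b(Z)\perp b(Y)$ for all $Y$ and $Z$. So we may form the nonzero
element
$$
T\defeq\bigvee_{Z\in L}b(Z)\in L .
$$
Put $a(Z)\defeq r(Z,T)=|Z|-|Z\ominus T|$. This is a nondecreasing
function of $Z$. If $b(Z)=0$, then $Z$ is orthogonal to every $b(Y)$ by
Lemma \ref{lemsymmetry}, and hence to $T$. Thus
\begin{equation}
\label{eqab}
b(Z)=0\quad\Longrightarrow\quad a(Z)=0 .
\end{equation}

\subsection{Construction of the center}
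\label{seccenter}
By (\ref{eqinner}), $\<Z,T\>\geq|b(Z)|-a(Z)$. So $T$ would be a center
if we always had $a(Z)\leq|b(Z)|$. In general we must give more weight
to the part of $T$ coming from elements which violate this inequality.

\begin{definition}
Let $s>0$. An element $Y\in L$ is {\em $s$-heavy} if
$$
a(Y)-a(Y')\ \geq\ s\,\big(|b(Y)|-|b(Y')|\big)
\qquad\mbox{for all }Y'\leq Y .
$$
\end{definition}

\begin{lemma}
\label{lemheavy}
If $Y$ is $s$-heavy, $Z$ is $t$-heavy, and $st>1$, then $b(Y)\perp Z$.
\end{lemma}
\begin{proof}
Put $u\defeq r(Y,b(Z))$ and $v\defeq r(Z,b(Y))$, and let
$Y'\defeq Y\ominus b(Z)$. Since $b(Z)\leq T$, we have
$Y\ominus T\leq Y'\leq Y$, so $Y'\ominus T=Y\ominus T$. Hence
$$
a(Y)-a(Y')=|Y|-|Y'|=u .
$$
As $Y'\perp b(Z)$, Lemma \ref{lemsymmetry} gives $b(Y')\perp Z$.
Therefore $b(Y')\leq b(Y)\ominus Z$, and
$$
|b(Y)|-|b(Y')|\geq v .
$$
Since $Y$ is $s$-heavy, we obtain $u\geq sv$. Exchanging $Y$ and $Z$
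gives $v\geq tu$. As $st>1$, both $u$ and $v$ vanish.
\end{proof}

For $s>0$ define
$$
T_s\defeq\bigvee\{\,b(Y)\mid Y\in L\mbox{ is $s$-heavy}\,\}\ \leq\ T .
$$
An $s$-heavy element is $s'$-heavy for every $s'<s$, so $T_s$ is
nonincreasing in $s$. Its values therefore form a finite chain. Taking
$Y'=0$ in the definition shows that $s\,|b(Y)|\leq a(Y)\leq n$ when $Y$
is $s$-heavy, so $T_s=0$ for $s>n$. Thus
\begin{equation}
\label{eqp}
p\defeq\int_0^\infty T_s\,\frac{ds}{\sqrt s}
\end{equation}
is a finite nonnegative combination of the vertices of one simplex of
$C$. In particular $p\in\hat C$.

For $Z\in L$ and $s\geq0$, let
$$
h_Z(s)\defeq\max_{Y\leq Z}\big(a(Y)-s\,|b(Y)|\big).
$$
This is a maximum of finitely many affine functions of $s$. For each
$s>0$ choose $Z_s\leq Z$ attaining it. Then $Z_s$ is $s$-heavy, and so
\begin{equation}
\label{eqbzs}
b(Z_s)\leq Z\wedge T_s .
\end{equation}

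\begin{lemma}
\label{lemnonzero}
$p\neq0$.
\end{lemma}
\begin{proof}
By (\ref{eqnondeg}) there is a $Z\in L$ with $a(Z)\geq1$. For
$s<\frac1n$ we have $h_Z(s)>0$, hence $a(Z_s)>0$. Then $b(Z_s)\neq0$ by
(\ref{eqab}), and $T_s\neq0$ by (\ref{eqbzs}).
\end{proof}

\begin{prop}
\label{proppositive}
$\<Z,p\>\geq0$ for every $Z\in L$.
\end{prop}
\begin{proof}
The function $h\defeq h_Z$ is convex and piecewise linear, with
$h(0)=a(Z)$. By (\ref{eqab}) it vanishes for $s\geq n$. So it is a
finite sum
$$
h(s)=\sum_jc_j\max(\la_j-s,0),\qquad c_j,\la_j>0,
$$
and $a(Z)=\sum_jc_j\la_j$. If $s$ is not one of the $\la_j$, the affine
function defined by $Z_s$ is tangent to $h$ at $s$. Therefore
\begin{equation}
\label{eqtangent}
|b(Z_s)|=\sum_{\la_j>s}c_j,\qquad a(Z_s)=\sum_{\la_j>s}c_j\la_j .
\end{equation}

Fix $s>0$ such that neither $s$ nor $\frac1s$ is one of the $\la_j$.
From (\ref{eqbzs}) and (\ref{eqtangent}) we get
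\begin{equation}
\label{eqlower}
|Z\wedge T_s|\ \geq\ \sum_{\la_j>s}c_j .
\end{equation}

Choose $t>\frac1s$ such that $[\frac1s,t]$ contains no $\la_j$. By
Lemma \ref{lemheavy}, $Z_t$ is orthogonal to $T_s$. So is $Z\ominus T$.
Hence
$$
Z\ominus T_s\ \geq\ Z_t\vee(Z\ominus T).
$$
Since $Z_t\wedge(Z\ominus T)=Z_t\ominus T$, this gives
$$
|Z\ominus T_s|\ \geq\ |Z_t|-|Z_t\ominus T|+|Z\ominus T|
\ =\ a(Z_t)+|Z|-a(Z).
$$
Using (\ref{eqtangent}) at $t$, we conclude that
\begin{equation}
\label{equpper}
r(Z,T_s)\ \leq\ a(Z)-a(Z_t)\ =\sum_{\la_j<1/s}c_j\la_j .
\end{equation}

The chain $(T_s)$ and $Z$ lie in a common apartment, so we may take the
inner product with $Z$ under the integral sign in (\ref{eqp}). By
(\ref{eqinner}), (\ref{eqlower}) and (\ref{equpper}),
$$
\<Z,p\>\ \geq\ \sum_jc_j\left(\int_0^{\la_j}\frac{ds}{\sqrt s}
-\la_j\int_0^{1/\la_j}\frac{ds}{\sqrt s}\right).
$$
Each bracket equals $2\sqrt{\la_j}-2\sqrt{\la_j}=0$.
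\end{proof}

Every $y\in\hat C$ is a nonnegative combination of the elements of a
chain in $L$, and this chain lies in an apartment together with $p$.
Hence $\<y,p\>\geq0$. By Lemma \ref{lemnonzero}, the direction of $p$
is a center of $C$. This proves Theorem \ref{thmbn}.
\qed

\section{Top dimensional subcomplexes in simply laced buildings}
\label{sectopdim}

\begin{theorem}
\label{thmade}
Let $B$ be a building of type $A_n$, $D_n$ or $E_n$, with $n\geq2$. If
a convex subcomplex $C\subset B$ contains a chamber, then it is a
subbuilding or has a center.
\end{theorem}

We regard roots both as vectors and as linear functionals on the cone
over an apartment, normalized by $\<\al,\al\>=2$. Thus
$\<\al,\be\>\in\{0,\pm1\}$ for roots $\al\neq\pm\be$. By convexity, $C$
is a union of chambers.

\subsection{Boundary panels}
A {\em boundary panel} is a panel which lies in exactly one chamber of
$C$. Call an apartment $A$ {\em supporting} if it contains a chamber of
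$C$, and every panel in the boundary of $C\cap A$ relative to $A$ is a
boundary panel; compare \cite{RC14}.

\begin{lemma}
\label{lemsupporting}
Any two chambers of $C$ lie in a supporting apartment.
\end{lemma}
\begin{proof}
Among the apartments containing the two chambers, choose one, $A$, with
the largest number of chambers in $C$. Let $\om$ be a panel in the
boundary of $C\cap A$. By convexity, $C\cap A$ lies in a half-apartment
$H\subset A$ with $\om\subset\partial H$. If $\om$ lay in a second
chamber $\si\subset C$, then an apartment containing $H\cup\si$ would
contradict the choice of $A$.
\end{proof}

If there is no boundary panel, then $C$ contains an apartment, and it
is a subbuilding by Lemma \ref{lemsphere}. We assume from now on that
boundary panels exist.

Let $\tau$ be a boundary panel, and $\si_\tau$ the chamber of $C$
containing it. Given $x\in\hat C$, choose an apartment whose cone
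contains $\si_\tau$ and $x$. Let $\be_\tau(x)$ be the value at $x$ of
the root which vanishes on $\tau$ and is positive inside $\si_\tau$.
This does not depend on the apartment. The function $\be_\tau$ is
$\sqrt2$-Lipschitz, and on the cone over each chamber it agrees with a
root. It is nonnegative on $\hat C$, since otherwise a segment from an
interior point of $\tau$ to $x$ would enter a second chamber at $\tau$.
Define
$$
f\defeq\min_\tau\be_\tau:\hat C\to[0,\infty).
$$
On the cone over each chamber, $f$ is a minimum of finitely many roots.
It is continuous, positively homogeneous, and positive at regular
points.

\subsection{Concavity}

\begin{prop}
\label{propconcave}
The function $f$ is concave.
\end{prop}
\begin{proof}
Any segment in $\hat C$ lies in a convex set of the form
$\hat C\cap\hat A$ with nonempty interior, where $A$ is an apartment.
By continuity, it suffices to treat segments which meet the walls
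transversally, at interior points of panels. Concavity inside a chamber
is clear. So suppose the segment passes from a chamber $\si_1$ to a
chamber $\si_2$ at an interior point $x$ of the cone over their common
panel $\om$. Put $h\defeq f(x)$. It is enough to find a boundary panel
$\tau$ such that $\be_\tau(x)=h$, and $\be_\tau$ is concave along the
segment near $x$.

Start with any boundary panel $\tau$ satisfying $\be_\tau(x)=h$, and
let $\si_3\defeq\proj_\om\si_\tau\subset C$. If $\si_3$ is $\si_1$ or
$\si_2$, then $\si_\tau,\si_1,\si_2$ lie in one apartment. In this case
$\be_\tau$ is affine along the segment near $x$, and we are done. So
assume that $\si_1,\si_2,\si_3$ are distinct.

Let $A_1$ be a supporting apartment containing $\si_\tau$ and $\si_1$.
It contains $\si_3$. Let $\be$ be the root of $A_1$ which agrees with
$\be_\tau$, and let $\al$ be the root which vanishes on $\om$ and is
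positive inside $\si_3$. The half-apartment $H\defeq\{\al\geq0\}$
contains $\si_\tau$. Let $A_2$ be an apartment containing $H\cup\si_2$,
so that $A_1\cap A_2=H$. We transfer roots from $A_1$ to $A_2$ by the
isometry fixing $H$. Then $\be_\tau=\be$ in both apartments. Along the
segment near $x$, therefore, $\be_\tau$ is the sum of an affine
function and $-\frac12\<\al,\be\>\,|\al|$. If $\<\al,\be\>\geq0$ we are
done. Since $\be\geq0$ on $\si_3$, we have $\be\neq-\al$. This leaves
the case
$$
\<\al,\be\>=-1 .
$$
Then $\ga\defeq\al+\be$ is a root. Also $h=\be(x)>0$, because $x$ lies
on only one wall of $A_1$.

\medskip
{\em Step 1. The walls of $\al$ and $\be$ meet in a codimension two
face of $C$.}
The vector $v\defeq\frac13(\be+\ga)$ satisfies
$$
\al(v)=0,\qquad\be(v)=\ga(v)=1,
$$
and every root other than $\be$ and $\ga$ is at most $\frac23$ on $v$.
Since $A_1$ is supporting, the cone $K\defeq\hat C\cap\hat A_1$ is
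defined by inequalities $\delta\geq0$, where each $\delta$ is the root
of a boundary panel. In particular $\delta(x)\geq h$. At the point
$x'\defeq x-hv$ we have $\al(x')=\be(x')=0$, while
$\delta(x')\geq\frac h3$ unless $\delta\in\{\be,\ga\}$. So $K$ contains
a neighborhood of $x'$ in the wedge $\{\be\geq0,\ \ga\geq0\}$.

Choose a generic point of $\{\al=\be=0\}$ near $x'$. It is interior to
a face $F$ of $\hat B$ of codimension two. (If $n=2$, then $F$ is the
tip.) The link of $F$ is a generalized triangle, that is, a bipartite
graph of diameter $3$ and girth $6$. Its vertices and edges are the
panels and chambers at $F$. Those belonging to $C$ form a convex
subgraph $\Lambda$.

\medskip
{\em Step 2. The link contains a tripod.}
The wedge contains two chambers at $F$, both in $C$:
$$
\si_3'\subset\{\al\geq0,\ \be\geq0\},\qquad
\si_1'\subset\{\al\leq0,\ \ga\geq0\}.
$$
They share a panel $\om'\subset\partial H$. Let $\si_2'$ be the chamber
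of $A_2$ at $\om'$ other than $\si_3'$. It equals $\proj_{\om'}\si_2$,
so it lies in $C$. It differs from $\si_1'$ because $A_1\cap A_2=H$.
For $j=1,2,3$ let $\tau_j$ be the panel of $\si_j'$ at $F$ other than
$\om'$. The panel $\tau_3$ lies in $\{\be=0\}$, hence in the boundary
of $K$. As $A_1$ is supporting, $\tau_3$ is a boundary panel, so it is
a leaf of $\Lambda$.

\medskip
{\em Step 3. One of $\tau_1,\tau_2$ is a boundary panel.}
Otherwise $\Lambda$ contains a path without backtracking whose vertices
are $u_1,\tau_1,\om',\tau_2,u_2$. The vertices $u_1$ and $u_2$ are at
distance two, so by convexity they have a common neighbor $w$ in
$\Lambda$. This closes a hexagon, in which $w$ is opposite to $\om'$.
Therefore $w$ is at distance two from $\tau_3$, and the path joining
them avoids $\om'$. That path lies in $\Lambda$, which is impossible
since $\tau_3$ is a leaf.

\medskip
Let $\tau_j$, with $j\in\{1,2\}$, be a boundary panel. In $A_j$ the
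function $\be_{\tau_j}$ agrees with $\ga$, so
$$
\be_{\tau_j}(x)=\al(x)+\be(x)=h .
$$
Moreover $\proj_\om\si_j'=\si_j$, since both chambers lie in the half
$\{\al\leq0\}$ of $A_j$. As we saw at the beginning, this makes
$\be_{\tau_j}$ affine along the segment near $x$.
\end{proof}

{\em Proof of Theorem \ref{thmade}.}
The set $\{f\geq1\}$ is nonempty, closed and convex, and does not
contain $0$. Let $p$ be its point nearest to $0$. For $y\in\hat C$ and
$t>0$, concavity and homogeneity give
$$
f(p+ty)\geq f(p)+tf(y)\geq1 .
$$
Hence $\|p+ty\|\geq\|p\|$. Letting $t\to0$, we get $\<p,y\>\geq0$.
\qed

\section{The proof of Theorems \ref{mainclassical} and
\ref{maintopdim}}

Suppose $B=B^1\circ\ldots\circ B^l$ is the join decomposition given by
the irreducible factors of the Weyl group. A convex subcomplex $C$ is
the join of the nonempty ones among the convex subcomplexes
$C^i\defeq C\cap B^i$. If all of these are subbuildings, so is $C$. A
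center of one of them is a center of $C$, since distinct factors are at
distance $\frac\pi2$. If $C$ contains a chamber, so does each $C^i$.
Hence in both theorems we may assume that the Weyl group is
irreducible.

\medskip
{\em Proof of Theorem \ref{mainclassical}.}
Type $B_n$ is Theorem \ref{thmbn}.

The Weyl group of type $D_n$ is contained in that of type $B_n$. After
subdividing as in section \ref{prelimbuildings}, $C$ becomes a convex
subcomplex of a building of type $B_n$, and Theorem \ref{thmbn}
applies.

If $B$ has type $A_{n-1}$, its suspension $S^0\circ B$ is modelled on
the symmetric group acting on $\R^n$. We subdivide it to a building of
type $B_n$, in which $S^0\circ C$ is a convex subcomplex. If
$S^0\circ C$ is a subbuilding, so is $C$. A center of $S^0\circ C$ is
within $\frac\pi2$ of both poles, so it lies in $C$ and is a center of
$C$.

Finally let $B$ have type $I_2(k)$. If $\dim C=0$, then $C$ is a single
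point or consists of mutually antipodal points. If $\dim C=1$, then $C$
is connected. If it contains a path of $k+1$ edges without
backtracking, then the first and last edges are opposite, so $C$
contains an apartment and is a subbuilding. Otherwise $C$ is a tree of
diameter at most $\pi$, and the midpoint of a longest path is a center.
\qed

\medskip
{\em Proof of Theorem \ref{maintopdim}.}
Use Theorem \ref{thmade} for the types $E_6$, $E_7$, $E_8$, and Theorem
\ref{mainclassical} for the others.
\qed

\medskip
{\em Proof of Corollaries \ref{corfixed} and \ref{corstable}.}
A finite dimensional complete $CAT(1)$ space of radius at most
$\frac\pi2$ has a circumcenter fixed by all its isometries
\cite[Proposition 1.4]{BL05}. This gives Corollary \ref{corfixed}. In
Corollary \ref{corstable}, a center $\eta$ of the subcomplex would make
every term of the sum nonnegative. So there is no center, and the
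subcomplex is a subbuilding.
\qed

\begin{thebibliography}{HKKP23}

\bibitem[AB08]{AB}
P.~Abramenko and K.~S. Brown.
\newblock {\em Buildings: theory and applications}, volume 248 of
{\em Graduate Texts in Mathematics}.
\newblock Springer, New York, 2008.

\bibitem[Bir67]{Birkhoff}
G.~Birkhoff.
\newblock {\em Lattice theory}.
\newblock Third edition. American Mathematical Society, Providence, 1967.

\bibitem[BL05]{BL05}
A.~Balser and A.~Lytchak.
\newblock Centers of convex subsets of buildings.
\newblock {\em Ann. Global Anal. Geom.}, 28:201--209, 2005.
\newblock arXiv:math/0410440.

\bibitem[BL06]{BL06}
A.~Balser and A.~Lytchak.
\newblock Building-like spaces.
\newblock {\em J. Math. Kyoto Univ.}, 46:789--804, 2006.

\bibitem[CG72]{CG}
J.~Cheeger and D.~Gromoll.
\newblock On the structure of complete manifolds of nonnegative curvature.
\newblock {\em Ann. of Math. (2)}, 96:413--443, 1972.

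\bibitem[HKKP23]{HKKP}
F.~Haiden, L.~Katzarkov, M.~Kontsevich, and P.~Pandit.
\newblock Semistability, modular lattices, and iterated logarithms.
\newblock {\em J. Differential Geom.}, 123:21--66, 2023.

\bibitem[HN75]{HN}
G.~Harder and M.~S. Narasimhan.
\newblock On the cohomology groups of moduli spaces of vector bundles on
curves.
\newblock {\em Math. Ann.}, 212:215--248, 1975.

\bibitem[Kem78]{Kempf}
G.~R. Kempf.
\newblock Instability in invariant theory.
\newblock {\em Ann. of Math. (2)}, 108:299--316, 1978.

\bibitem[KL97]{KL97}
B.~Kleiner and B.~Leeb.
\newblock Rigidity of quasi-isometries for symmetric spaces and
{E}uclidean buildings.
\newblock {\em Inst. Hautes \'Etudes Sci. Publ. Math.}, 86:115--197, 1997.

\bibitem[KL06]{KL06}
B.~Kleiner and B.~Leeb.
\newblock Rigidity of invariant convex sets in symmetric spaces.
\newblock {\em Invent. Math.}, 163:657--676, 2006.

\bibitem[KLM09]{KLM}
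M.~Kapovich, B.~Leeb, and J.~Millson.
\newblock Convex functions on symmetric spaces, side lengths of polygons
and the stability inequalities for weighted configurations at infinity.
\newblock {\em J. Differential Geom.}, 81:297--354, 2009.

\bibitem[LRC11]{LRC}
B.~Leeb and C.~Ramos-Cuevas.
\newblock The center conjecture for spherical buildings of types $F_4$
and $E_6$.
\newblock {\em Geom. Funct. Anal.}, 21:525--559, 2011.

\bibitem[MT06]{MT}
B.~M\"uhlherr and J.~Tits.
\newblock The center conjecture for non-exceptional buildings.
\newblock {\em J. Algebra}, 300:687--706, 2006.

\bibitem[MW13]{MW}
B.~M\"uhlherr and R.~M. Weiss.
\newblock Receding polar regions of a spherical building and the center
conjecture.
\newblock {\em Ann. Inst. Fourier}, 63:479--513, 2013.

\bibitem[RC13]{RC13}
C.~Ramos-Cuevas.
\newblock The center conjecture for thick spherical buildings.
\newblock {\em Geom. Dedicata}, 166:349--407, 2013.

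\bibitem[RC14]{RC14}
C.~Ramos-Cuevas.
\newblock Subcomplexes and fixed point sets of isometries of spherical
buildings.
\newblock arXiv:1408.3017, 2014.

\bibitem[Ser05]{Serre}
J.-P. Serre.
\newblock Compl\`ete r\'eductibilit\'e.
\newblock S\'eminaire Bourbaki, Exp.~932. {\em Ast\'erisque},
299:195--217, 2005.

\end{thebibliography}

\end{document}
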